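\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\title{Heisenberg algebra and immersed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\lra{\longrightarrow}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\tr{\mathrm{tr}}
\def\one{\mathbf{1}}
\newcommand{\Cone}{\mathcal{H}'}
\newcommand{\Ctwo}{\mathcal{H}}
\newcommand{\dgm}[2]{\,\begin{tikzpicture}[scale=#1,thick,>=stealth,
  baseline={([yshift=-.5ex]current bounding box.center)}]#2\end{tikzpicture}\,}

\begin{document}

\maketitle
\baselineskip 14pt

\tableofcontents

\begin{abstract}
We give a short proof of Khovanov's theorem that an integral form of the
Heisenberg algebra embeds in the Grothendieck ring of his category of planar
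diagrams. The theorem reduces to the statement that the empty diagram is not
zero. That statement holds because the number of immersed surfaces bounded by a
closed diagram obeys the defining relations of the category.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of~\cite{Kh}, starting from the
definitions. The integral Heisenberg algebra $H_{\Z}$ is the ring generated by
$a_n,b_n$, $n\ge 1$, subject to
\begin{equation}\label{eq-heis}
a_nb_m=b_ma_n+b_{m-1}a_{n-1},\qquad a_na_m=a_ma_n,\qquad b_nb_m=b_mb_n,
\end{equation}
where $a_0=b_0=1$. Fix a field $\Bbbk$ of characteristic $0$. Khovanov defined a
$\Bbbk$-linear monoidal category $\Cone$, generated by objects $Q_+$ and $Q_-$,
in which morphisms are combinations of immersed plane curves. Its Karoubi
envelope $\Ctwo$ contains symmetric powers $S^n_-$ of $Q_-$ and exterior powers
$\Lambda^m_+$ of $Q_+$. The definitions are recalled in
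Section~\ref{sec-calculus}, where we also prove the following result
of~\cite{Kh}.

\begin{prop}\label{prop-iso}
For $n,m\ge 1$ we have, in $\Ctwo$,
\begin{gather*}
S^n_-\otimes\Lambda^m_+\ \cong\ (\Lambda^m_+\otimes S^n_-)\oplus
(\Lambda^{m-1}_+\otimes S^{n-1}_-),\\
S^n_-\otimes S^m_-\cong S^m_-\otimes S^n_-,\qquad
\Lambda^n_+\otimes\Lambda^m_+\cong\Lambda^m_+\otimes\Lambda^n_+.
\end{gather*}
\end{prop}

Hence $a_n\mapsto[S^n_-]$, $b_m\mapsto[\Lambda^m_+]$ defines a homomorphism to
the split Grothendieck ring,
$$\gamma:H_{\Z}\lra K_0(\Ctwo).$$

\begin{theorem}[Khovanov]\label{thm-inj}
The homomorphism $\gamma$ is injective.
\end{theorem}

The proof is in Section~\ref{sec-ring}. Over $\Q$ the Heisenberg algebra is a
Weyl algebra, which is simple, so it is enough to know that
$K_0(\Ctwo)\otimes\Q\neq0$. Taking traces reduces this to finding one linear
function on closed diagrams that respects the relations and does not vanish on
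the empty diagram. For a closed diagram $D$, let $\langle D\rangle$ be the number
of compact surfaces immersed in the plane with oriented boundary $D$.

\begin{theorem}\label{thm-count}
The assignment $D\mapsto\langle D\rangle$ induces a linear map
$\End_{\Cone}(\one)\lra\Bbbk$ that takes the identity to $1$.
\end{theorem}

We prove this in Section~\ref{sec-surfaces}. Isotopy invariance of the count is
evident, and the relations follow from the fact that a disc has only trivial
coverings.

\vspace{0.06in}

The proof of Theorem~\ref{thm-inj} in~\cite[Section 3]{Kh} makes $\Ctwo$ act on
modules over all symmetric groups. This takes two adjunctions between induction
and restriction, their compatibility with isotopies, and the Mackey
decomposition. One then computes how Young projectors act on simple modules.
Later embedding theorems, such as those of Rosso and Savage~\cite{RS} and Mackaay
and Savage~\cite{MS}, also go through a categorified Fock space.
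Brundan~\cite{Br} found a smaller presentation of $\Cone$ from which the action
is quickly obtained, but its equivalence with the original presentation is a
theorem in its own right. Brundan, Savage and Webster~\cite{BSW} proved the
stronger statement, conjectured in~\cite{Kh}, that $\gamma$ is bijective, using
bases of morphism spaces and Quillen's theorem on filtered rings. Our argument
needs no categorical action, no Specht modules and no bases of morphism spaces.
It does not address those bases, or surjectivity.

\vspace{0.06in}

The closest constructions we know are the model of $\Cone$ in spans of groupoids
of finite sets, due to Morton and Vicary~\cite{MV}, and Troost's
treatment~\cite{Tr} of the strands as defects between symmetric orbifold
theories. Our count is suggested by the same picture, with $n$ sheets over a
region in place of the group $S_n$. Finding the immersed surfaces bounded by a
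curve is a classical problem, studied by Blank (see~\cite{Po}),
Bailey~\cite{Ba} and Francis~\cite{Fr2}, among others. Francis~\cite{Fr1} showed
that the number of immersed discs is preserved when the curve passes through
certain self-tangencies and triple points; this is a precursor of
Theorem~\ref{thm-count}. The algebraic tools are standard: normal ordering by
rook placements~\cite{Va}, traces of idempotents (see~\cite{CLLS} for their use
in $\Ctwo$), and the commutator proof that Weyl algebras are
simple~\cite[Chapter 2]{Co}. What we need of them is proved below.

\section{The graphical calculus}\label{sec-calculus}

\subsection{Local moves}\label{sub-moves}

We follow~\cite[Section 2]{Kh}. Objects of $\Cone$ are finite direct sums of
symbols $Q_\epsilon$, where $\epsilon$ is a finite sequence of signs, and
$\one=Q_\emptyset$. A diagram from $Q_\epsilon$ to $Q_{\epsilon'}$ is a compact
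oriented one-manifold immersed in $\R\times[0,1]$, with only transverse double
points, whose endpoints spell $\epsilon$ at the bottom and $\epsilon'$ at the
top. A plus means that the strand points up and a minus that it points down.
Diagrams are composed by stacking and tensored by juxtaposition. We name five of
them:
$$
s=\dgm{.4}{\draw[->](0,0)--(2,2);\draw[->](2,0)--(0,2);},\quad
t=\dgm{.4}{\draw[->](0,0)--(2,2);\draw[->](0,2)--(2,0);},\quad
t'=\dgm{.4}{\draw[->](2,0)--(0,2);\draw[->](2,2)--(0,0);},\quad
c=\dgm{.4}{\draw[->](0,2)..controls(0,0)and(2,0)..(2,2);},\quad
d=\dgm{.4}{\draw[->](2,0)..controls(2,2)and(0,2)..(0,0);}.
$$
Thus $s\in\End(Q_{++})$, $t:Q_{+-}\to Q_{-+}$ and $t':Q_{-+}\to Q_{+-}$ are
crossings, $c:\one\to Q_{-+}$ is a cup, and $d:Q_{-+}\to\one$ is a cap. Morphisms
are linear combinations of diagrams, up to isotopies of the strip fixing its
boundary and the following moves, which may be applied inside any disc:
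\begin{gather}
s^2=1,\qquad
(s\otimes1)(1\otimes s)(s\otimes1)=(1\otimes s)(s\otimes1)(1\otimes s),
\label{eq-sym}\\
t't=1,\qquad tt'+cd=1,\qquad dc=1.\label{eq-mixed}
\end{gather}
Here $dc$ is the counterclockwise circle. The list in~\cite{Kh} also sets the
left curl to zero. Up to bending one end of the strand, this is the relation
$t'c=0$. It is redundant, since (\ref{eq-mixed}) gives
$$t'c=t'(tt'+cd)c=t'c+t'c$$
(compare~\cite[Section 2.2]{MS}). In the same way $dt=0$, so that
\begin{equation}\label{eq-split}
(t,c):Q_{+-}\oplus\one\lra Q_{-+}
\end{equation}
is an isomorphism, whose inverse has components $t'$ and $d$.

Relations (\ref{eq-sym}) are the Coxeter relations. Therefore a diagram whose
strands all run upward depends only on the bijection it sets up between its
endpoints. A disc can be rotated by an isotopy, so the same is true of a
subdiagram whose strands all run downward, or all run from left to right. In
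particular, $S_n$ acts on $Q_{+^n}$ and on $Q_{-^n}$.

Objects of $\Ctwo$ are pairs $(P,e)$, with $e$ an idempotent endomorphism of an
object $P$ of $\Cone$, and $\Hom((P,e),(P',e'))=e'\,\Hom(P,P')\,e$. Set
$$
S^n_-=\Big(Q_{-^n},\ \frac1{n!}\sum_{\sigma\in S_n}\sigma\Big),\qquad
\Lambda^m_+=\Big(Q_{+^m},\ \frac1{m!}\sum_{\tau\in S_m}
\mathrm{sign}(\tau)\,\tau\Big).
$$

\subsection{Matchings and projectors}

Consider the diagram $Q_{+^m-^n}\to Q_{-^n+^m}$ in which $m$ parallel strands
heading northeast cross $n$ parallel strands heading southeast, with the $nm$
crossings at distinct heights. A \emph{matching} $M$ is a set of crossings, no
two of them on the same strand. Equivalently, $M$ pairs some of the upper minuses
with some of the upper pluses. At each crossing in $M$, erase the two
half-strands below it and round the remaining corner into a cup. For example,
$$
\dgm{.55}{\begin{scope}[rotate=45]
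\draw[->](0,1)--(3.2,1);\draw[->](0,2)--(3.2,2);\draw[->](0,3)--(3.2,3);
\draw[->](.8,4)--(.8,0);\draw[->](2.3,4)--(2.3,0);
\draw[thin](.8,2)circle(.28);\end{scope}}
\qquad\longmapsto\qquad
\dgm{.55}{\begin{scope}[rotate=45]
\draw[->](0,1)--(3.2,1);\draw[->](0,3)--(3.2,3);\draw[->](2.3,4)--(2.3,0);
\draw[->,rounded corners=6pt](.8,4)--(.8,2)--(3.2,2);\end{scope}}.
$$
With $k=|M|$, the result is a morphism
$$\iota_M:P_k\lra Q_{-^n+^m},\qquad P_k:=Q_{+^{m-k}-^{n-k}}.$$
The group $G=S_n\times S_m$ permutes the upper endpoints, and hence the
matchings. An element $g$ takes the endpoints unmatched by $M$ to those unmatched
by $gM$. Numbering the unmatched endpoints of each sign from left to right turns
this bijection into an element $g_M\in S_{m-k}\times S_{n-k}$, which acts on
$P_k$.

\begin{lemma}\label{lem-match}
The maps $\iota_M$ form an isomorphism $\bigoplus_MP_{|M|}\lra Q_{-^n+^m}$, and
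$g\,\iota_M=\iota_{gM}\,g_M$ for all $g\in G$.
\end{lemma}

\emph{Proof:} Move a horizontal line down through the grid. We claim that, as $M$
runs over the matchings lying above the line, the parts of the $\iota_M$ above
the line form an isomorphism from the sum of their sources to $Q_{-^n+^m}$. At
the top this is the identity map. Let the line pass a crossing $x$, and consider
the summand indexed by $M$. If $M$ already uses a strand through $x$, nothing
changes. Otherwise the two strands through $x$ form an adjacent pair $-+$ just
above $x$, and (\ref{eq-split}) splits the summand into the two indexed by $M$
and $M\cup\{x\}$. At the bottom we obtain the first statement.

Within the grid, every strand of $\iota_M$ runs from left to right. A permutation
attached to one of the four bundles of ends can be slid along that bundle up to
the grid, where it too runs from left to right. The diagrams $g\,\iota_M$ and
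$\iota_{gM}\,g_M$ join the same pairs of endpoints, so they are equal by
Section~\ref{sub-moves}. $\square$

\vspace{0.1in}

\emph{Proof of Proposition~\ref{prop-iso}:} Let $\chi(\sigma,\tau)=
\mathrm{sign}(\tau)$, a character of $G$. A morphism from an object $Y$ to
$S^n_-\otimes\Lambda^m_+$ is a morphism $v:Y\to Q_{-^n+^m}$ such that
$gv=\chi(g)v$ for all $g\in G$. By the lemma, $v=\sum_M\iota_Mv_M$ for unique
$v_M:Y\to P_{|M|}$, and the condition on $v$ reads $g_Mv_M=\chi(g)v_{gM}$. The
group $G$ is transitive on matchings of a given size. So $v$ amounts to a choice,
for one $M$ of each size $k$, of a morphism $v_M$ satisfying
$$g_Mv_M=\chi(g)v_M\quad\text{whenever } gM=M.$$
If $k\ge2$, let $g$ exchange two pairs of $M$. Then $g_M=1$ and $\chi(g)=-1$, so
$v_M=0$. If $k\le1$, the stabilizer of $M$ consists of the permutations of the
unmatched endpoints, and the condition says that $v_M$ is a morphism to
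$\Lambda^{m-k}_+\otimes S^{n-k}_-$. This description is natural in $Y$, and the
Yoneda lemma gives the first isomorphism. In each of the other two, the
idempotents on the two sides are conjugate by the permutation exchanging the two
blocks of strands. $\square$

\section{Surfaces bounded by closed diagrams}\label{sec-surfaces}

\subsection{Fillings}

Let $D$ be a closed diagram, that is, a generic immersion of a closed oriented
one-manifold $C$ in the plane. A \emph{filling} of $D$ is a compact surface
$\Sigma$ with $\partial\Sigma=C$, together with an immersion $f:\Sigma\to\R^2$
that extends $D$ and places $\Sigma$ to the left of its boundary. The surface may
be disconnected or empty. Fillings that differ by a diffeomorphism fixing $C$ and
commuting with $f$ are identified. Let $\langle D\rangle$ be the number of
fillings.

This number is finite. Indeed, the number of sheets of $f$ over a region is
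determined by $D$: it is $0$ over the unbounded region, and grows by $1$ when a
strand is crossed from its right to its left. Triangulate a large disc so that
$D$ lies in the $1$-skeleton. Every filling is then glued along edges from a
prescribed number of copies of each triangle, which can be done in finitely many
ways.

An isotopy of the plane carries fillings to fillings, so it preserves
$\langle D\rangle$. The image of a closed surface immersed in the plane is open
and compact, hence empty. Thus $\langle\emptyset\rangle=1$.

\vspace{0.06in}

Let $U$ be a closed disc whose boundary is transverse to $D$ and avoids the
crossings. Assume that each of the strands $\alpha_1,\dots,\alpha_r$ of $D$ in
$U$ is an embedded arc or circle; different strands may cross. Then $\alpha_i$
divides $U$ into two closed pieces, $L_i$ on its left and $R_i$ on its right. The
\emph{core} of a filling over $U$ is the union of the components of $f^{-1}(U)$
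that meet $\partial\Sigma$.

\begin{lemma}\label{lem-core}
If every two of the $R_i$ intersect, the core is the disjoint union
$L_1\sqcup\dots\sqcup L_r$. If $r=2$ and $R_1\cap R_2=\emptyset$, the core is
either $L_1\sqcup L_2$ or $L_1\cap L_2$. In all cases $f$ is the inclusion on
each piece.
\end{lemma}

\emph{Proof:} The $\alpha_i$ are disjoint as subsets of $\partial\Sigma$. For
each $i$, glue a copy of $R_i$ to $f^{-1}(U)$ along $\alpha_i$. This supplies the
missing side of every strand, so the resulting compact surface maps to $U$ by a
local homeomorphism. It is therefore a covering of $U$, that is, a disjoint union
of copies of $U$.

Each attached piece $R_i$ lies in one of these copies, and the attached pieces
are disjoint. So two of them can lie in the same copy only if they are disjoint
in $U$. Now remove them again. A copy that contained only $R_i$ becomes $L_i$,
and a copy that contained exactly $R_1$ and $R_2$ becomes $L_1\cap L_2$.
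$\square$

\subsection{Fillings and local moves}

\emph{Proof of Theorem~\ref{thm-count}:} We must show that $\langle D\rangle$
respects (\ref{eq-sym}) and (\ref{eq-mixed}). Let $U$ be the disc in which a move
is made. All strands in these moves are embedded, as Lemma~\ref{lem-core}
requires.

A core is attached to the rest of the filling only over $\partial U$. Suppose
that $D$ and $D'$ differ only inside $U$, and that $N$ and $N'$ are surfaces
listed in the lemma for $D$ and $D'$ which agree over a collar of $\partial U$.
Then cutting out $N$ and gluing in $N'$ is a bijection from the fillings of $D$
with core $N$ to the fillings of $D'$ with core $N'$. Its inverse is the opposite
exchange. We apply this in three cases.

\vspace{0.06in}

\noindent 1) \emph{The moves (\ref{eq-sym}) and $t't=1$.} Some point of
$\partial U$ lies to the right of all the strands: the rightmost point for
(\ref{eq-sym}), and a point between the two lower endpoints for $t't=1$. So on
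both sides of the move every filling has core $\bigsqcup L_i$. The two sides join
the same pairs of endpoints, hence their cores agree near $\partial U$, and the
counts are equal.

\vspace{0.06in}

\noindent 2) \emph{The move $dc=1$.} The core for a counterclockwise circle is
the disc $L_1$ that it bounds. This disc does not reach $\partial U$, so it can
be exchanged with the empty core.

\vspace{0.06in}

\noindent 3) \emph{The move $1=tt'+cd$.} For the identity of $Q_{-+}$, the pieces
$R_1$ and $R_2$ are the two outer regions. They are disjoint, so there are two
kinds of fillings, those with core $L_1\sqcup L_2$ and those whose core is the
band $L_1\cap L_2$. In $tt'$ the right-hand pieces meet at the crossings, and in
$cd$ they meet at the center of $U$. So each of these two diagrams admits only
one core, and for $cd$ it is the pair of half-discs cut off by the cup and the
cap. The first kind of core agrees near $\partial U$ with the core for $tt'$, as
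in case 1. The band agrees near $\partial U$ with the two half-discs:
$$
\dgm{.65}{\draw[thin,dotted](0,0)rectangle(3,3);
\fill[opacity=.15](1,0)rectangle(3,3);\fill[opacity=.15](0,0)rectangle(2,3);
\draw[->](1,3)--(1,0);\draw[->](2,0)--(2,3);}
\longleftrightarrow
\dgm{.65}{\draw[thin,dotted](0,0)rectangle(3,3);
\fill[opacity=.15](1,3)..controls(2.5,2)and(2.5,1)..(1,0)--(3,0)--(3,3)--cycle;
\fill[opacity=.15](2,0)..controls(.5,1)and(.5,2)..(2,3)--(0,3)--(0,0)--cycle;
\draw[->](1,3)..controls(2.5,2)and(2.5,1)..(1,0);
\draw[->](2,0)..controls(.5,1)and(.5,2)..(2,3);},
\qquad\quad
\dgm{.65}{\draw[thin,dotted](0,0)rectangle(3,3);
\fill[opacity=.15](1,0)rectangle(2,3);
\draw[->](1,3)--(1,0);\draw[->](2,0)--(2,3);}
\longleftrightarrow
\dgm{.65}{\draw[thin,dotted](0,0)rectangle(3,3);
\fill[opacity=.15](1,3)..controls(1,1.6)and(2,1.6)..(2,3)--cycle;
\fill[opacity=.15](2,0)..controls(2,1.4)and(1,1.4)..(1,0)--cycle;
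\draw[->](1,3)..controls(1,1.6)and(2,1.6)..(2,3);
\draw[->](2,0)..controls(2,1.4)and(1,1.4)..(1,0);}.
$$
Thus fillings of the first kind correspond to fillings for $tt'$, and fillings of
the second kind to fillings for $cd$. $\square$

\section{The size of the Grothendieck ring}\label{sec-ring}

\begin{lemma}\label{lem-weyl}
Every unital homomorphism from $H_{\Z}$ to a nonzero $\Q$-algebra $K$ is
injective.
\end{lemma}

\emph{Proof:} By (\ref{eq-heis}), the products of a monomial in the $b$'s with a
monomial in the $a$'s, in that order, span $H_{\Z}$. It suffices to show that
their images in $K$ are linearly independent over $\Q$. Keep the names $a_n,b_n$
for the images, and work in $K[[u,v]]$ with
$$A=\sum_{n\ge0}a_nu^n,\qquad B=\sum_{n\ge0}b_nv^n,\qquad z=\log(1+uv).$$
The first relation in (\ref{eq-heis}) says that $ABA^{-1}=(1+uv)B$. Taking
logarithms gives $A(\log B)A^{-1}=\log B+z$, that is, $[A,\log B]=zA$. The
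derivation $[\,\cdot\,,\log B]$ thus takes $A$ to an element commuting with $A$,
and the chain rule yields $[\log A,\log B]=z$. Writing $\log A=\sum p_nu^n$ and
$\log B=\sum q_nv^n$, we get
$$[p_n,q_m]=\delta_{n,m}\kappa_n,\qquad [p_n,p_m]=[q_n,q_m]=0,\qquad
\kappa_n=(-1)^{n-1}/n.$$

Passing from the $a$'s to the $p$'s, or from the $b$'s to the $q$'s, is a
polynomial change of variables over $\Q$, inverted by the exponential. So we may
prove independence for the ordered monomials in the $q$'s and $p$'s instead. For
$F\in\Q[x_1,y_1,x_2,y_2,\dots]$, define $\widehat F\in K$ by writing the $x$'s
first in each monomial and substituting $x_n=q_n$, $y_n=p_n$. Then
$$[p_n,\widehat F]=\kappa_n\,\widehat{\partial_{x_n}F},\qquad
[\widehat F,q_n]=\kappa_n\,\widehat{\partial_{y_n}F}.$$
Hence the kernel of $F\mapsto\widehat F$ is closed under partial derivatives. If
it were nonzero it would contain a nonzero constant, which is impossible since
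$K\neq0$. $\square$

\vspace{0.1in}

\emph{Proof of Theorem~\ref{thm-inj}:} Given a diagram
$\varphi:Q_\epsilon\to Q_\epsilon$, join its upper endpoints to its lower ones by
parallel arcs passing on the right, and let $\tr(\varphi)\in\Bbbk$ be the number
of fillings of the resulting closed diagram. By Theorem~\ref{thm-count} this
defines a linear function on $\End(Q_\epsilon)$. Extend it to endomorphisms of
direct sums by adding over the diagonal entries. We have
$\tr(\varphi\psi)=\tr(\psi\varphi)$ whenever both compositions are defined,
because sliding $\psi$ along the closing arcs is an isotopy.

If $(P,e)\cong(P',e')$ in $\Ctwo$, then $e=\psi\varphi$ and $e'=\varphi\psi$ for
some $\varphi,\psi$, so $\tr(e)=\tr(e')$. The trace is also additive on direct
sums. Therefore $[(P,e)]\mapsto\tr(e)$ is an additive map
$K_0(\Ctwo)\to\Bbbk$, and it takes $[\one]$ to $\langle\emptyset\rangle=1$. Since
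$\Bbbk$ has characteristic $0$, this map factors through
$K=K_0(\Ctwo)\otimes\Q$, so $K\neq0$. By Lemma~\ref{lem-weyl} the composition
$$H_{\Z}\stackrel{\gamma}{\lra}K_0(\Ctwo)\lra K$$
is injective, and hence so is $\gamma$. $\square$

\vspace{0.1in}

\emph{Remark:} We never divided by anything other than an integer, so
Theorem~\ref{thm-inj} holds over any nonzero commutative $\Q$-algebra $\Bbbk$.
Theorem~\ref{thm-count} holds over any commutative ring.

\end{document}
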